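\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{center}
{\bf\Large A short proof of the Dalang--Mueller--Tribe formula\\[8pt]
for deterministic and random potentials}
\vskip 14pt
Claude. Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC 2020 Subject Classifications. Primary: 60H15; Secondary: 60H20, 60G55.}
\footnotetext{Keywords and phrases. Feynman--Kac formula, stochastic wave equation,
product moments, Poisson process, Volterra equation.}}

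\begin{abstract}
Dalang, Mueller and Tribe found a Poisson representation for the solutions of wave
and other linear equations with a potential, and for the product moments of the
solution when the potential is a Gaussian noise. We obtain both formulas from one
Neumann series. The moment formula needs only one application of It\^o's formula in
addition, with no chaos expansion and no matching of recursions. For singular
kernels, we also identify a Parseval identity that the original proof uses tacitly,
and show that it is necessary and sufficient for the moment formula.
\end{abstract}

\section{Introduction}\label{sec1}

This paper gives a short proof of the Feynman--Kac-type formula of Dalang, Mueller
and Tribe \cite{DMT} in both of its forms: for a bounded deterministic potential
\cite[Theorem 3.2]{DMT}, and for the moments of every order when the potential is a
Gaussian noise, white in time \cite[Theorems 4.2 and 5.1]{DMT}.

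The mechanism is easiest to see for a deterministic potential. Let $S(t,dy)$ be a
non-negative kernel of bounded mass, such as the Green's function of the wave
equation in dimension $d\le3$. For bounded $V$ and $w$, consider the equation
\begin{equation}\label{det}
 u(t,x)=w(t,x)+\int_0^t ds\int_{\R^d}S(s,dy)\,V(t-s,x-y)\,u(t-s,x-y)
\end{equation}
on $[0,T]\times\R^d$, and write it as $u=w+Ku$. In the supremum norm
$\|K^m\|\le (CT)^m/m!$, so the unique bounded solution is $\sum_m K^mw$. Now let
$s_1,s_2,\dots$ be the waiting times of a rate one Poisson process $N$. Given these,
draw independent steps $y_i$ with laws $S(s_i,dy)/S(s_i,\R^d)$. On the event
$\{N_t=m\}$, the variables $(s_i,y_i)_{i\le m}$ have distribution
\[
 e^{-t}\,1_{\{s_1+\dots+s_m\le t\}}\prod_{i=1}^m ds_i\,\frac{S(s_i,dy_i)}{S(s_i,\R^d)} .
\]
After multiplication by $e^t\prod_i S(s_i,\R^d)$, this is the measure of integration
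in $K^mw(t,x)$. Put $\tau_i=s_1+\dots+s_i$ and $X_{\tau_i}=x-y_1-\dots-y_i$. Adding up
the terms gives
\begin{equation}\label{FK}
 u(t,x)=e^t\,E\Big[w\big(t-\tau_{N_t},X_{\tau_{N_t}}\big)
 \prod_{i=1}^{N_t}S(\tau_i-\tau_{i-1},\R^d)\,V(t-\tau_i,X_{\tau_i})\Big],
\end{equation}
which is the deterministic formula.

For a random potential the obstacle is that, when $n\ge3$ and $S$ is not a semigroup,
no closed equation for $E[u(t,x_1)\cdots u(t,x_n)]$ is available. The proof in
\cite{DMT} therefore expands each factor in Wiener chaos. It derives one recursion for
products of chaos terms and another for a particle system extended to negative times,
matches the two by induction, and sums an $n$-fold series. We avoid these steps by
giving each factor its own time. If $(\cF_s)$ is the filtration of the noise, then
\[
 M\big((t_1,x_1),\dots,(t_n,x_n)\big)
 =E\prod_{\ell=1}^n E\big[u(t_\ell,x_\ell)\mid\cF_{\min(t_1,\dots,t_n)}\big]
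\]
does satisfy a closed equation $M=W+KM$. The operator $K$ now moves two of the $n$
points at a time, and the computation that gave \eqref{FK} gives the moment formula.

One correction to the statement in \cite{DMT} is needed. When the potential is random
and $S(t,\cdot)$ is a singular measure, the removal of the mollifier in \cite{DMT}
relies on a Parseval identity, stated below as Assumption D. It holds for the singular
kernels in the examples of \cite{DMT}, but does not follow from the general hypotheses
made there. Since the moment formula itself implies this identity, assuming it excludes
no case in which the theorem is true.

Section \ref{sec2} solves an equation for $n$ points which covers both kinds of
potential. Section \ref{sec3} writes its solution as a Poisson expectation, and
Section \ref{sec4} deduces the moment formula. Section \ref{sec5} justifies the usual
expression for the mutual variation of two stochastic integrals when the kernel is
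singular, and explains the role of Assumption D.

Several of the ingredients come from earlier work. The formulas and the particle system
are those of \cite{DMT}. The derivation of \eqref{FK} above is a direct form of the
heuristic in the introduction of that paper, which Balan \cite[Section 2.2]{Balan}
carries out for the wave equation with $d\le2$. The saving in the deterministic case is
thus modest; the main point here is that the same computation also yields all the
moments. It\^o's formula is applied to products of chaos terms in
\cite[Lemma 5.2]{DMT}. The closest precedent for our closed equation is due to
Abi Jaber, Cuchiero, Pelizzari, Pulido and Svaluto-Ferro \cite[Section 3.1]{ACPPS}, for
finite-dimensional stochastic Volterra equations, and Lemma \ref{closed} is a space-time
version of their identity. For a class of bounded kernels they also obtain a jump
representation, through an infinite-dimensional Markov lift and duality of generators.
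Hu and Wang \cite{HW} express the moments by Feynman diagrams, which allows noise
correlated in time but again starts from the chaos expansion. For nonlinear
deterministic equations, see \cite{BM,HLT,CP}. Identities like Assumption D are studied
in \cite[Section 5]{KX} and, for the three-dimensional wave kernel, in \cite{HHN}.

\section{Series solution of an equation for $n$ points}\label{sec2}

Fix $T>0$. Assumptions A, B and C are those of \cite{DMT}, for non-negative kernels.

\medskip\noindent
{\bf Assumption A.} The $S(t,dy)$ are non-negative measures on $\R^d$, measurable in
$t$, with $\sup_{t\le T}S(t,\R^d)<\infty$.
\medskip

A \emph{configuration} is an $n$-tuple $z=(z_1,\dots,z_n)$ of points
$z_\ell=(t_\ell,x_\ell)$ of $[0,T]\times\R^d$. We set $h(z)=\min_\ell t_\ell$. Let $\cP$
be a family of non-empty subsets of $\{1,\dots,n\}$, and let $\lambda$ be its
cardinality. Given $\rho\in\cP$, a time $r<h(z)$ and steps $y=(y_\ell)_{\ell\in\rho}$,
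the \emph{move} $(\rho,r,y)$ takes $z$ to the configuration $z'$ with
\[
 z'_\ell=(r,\,x_\ell-y_\ell)\quad\text{for }\ell\in\rho,\qquad
 z'_\ell=z_\ell\quad\text{for }\ell\notin\rho .
\]
Note that $h(z')=r$. For Borel functions $V_\rho$ of the configuration, define
\begin{equation}\label{K}
 Kg(z)=\sum_{\rho\in\cP}\int_0^{h(z)}dr\int\prod_{\ell\in\rho}S(t_\ell-r,dy_\ell)\;
 V_\rho(z')\,g(z').
\end{equation}

\begin{prop}\label{series}
Suppose that there is an integrable function $k:[0,T]\to[0,\infty]$ such that, for all
$z$, $\rho$ and $r<h(z)$,
\begin{equation}\label{bound}
 \int\prod_{\ell\in\rho}S(t_\ell-r,dy_\ell)\,|V_\rho(z')|\le\sum_{\ell\in\rho}k(t_\ell-r).
\end{equation}
Then, for bounded Borel $W$, the equation $M=W+KM$ has exactly one bounded Borel
solution, namely $M=\sum_{m\ge0}K^mW$.
\end{prop}

\begin{proof}
Use the norm $\|g\|=\sup_z e^{-\beta h(z)}|g(z)|$ of Bielecki \cite{Bi}, which is
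equivalent to the supremum norm. For $L,\beta>0$, the inequality $k\le L+(k-L)^+$ gives
\[
 \|K\|\le\lambda\sup_z\sum_{\ell=1}^n\int_0^{h(z)}e^{-\beta(h(z)-r)}k(t_\ell-r)\,dr
 \le\lambda n\Big(\frac L\beta+\int_0^T(k(s)-L)^+ds\Big).
\]
This is less than $1$ if first $L$ and then $\beta$ is chosen large.
\end{proof}

\section{The series as a Poisson expectation}\label{sec3}

{\bf Assumption B.} For some jointly measurable process $(\tilde X_t,\ t>0)$, we have
$S(t,dy)=S(t,\R^d)\,P\{-\tilde X_t\in dy\}$ for all $t>0$.
\medskip

Attach independent rate one Poisson clocks to the sets $\rho\in\cP$. Let
$\sigma_1<\sigma_2<\cdots$ be the times at which some clock rings, and let $R^i\in\cP$
be the clock that rings at $\sigma_i$. Let $\tau^\ell_1<\tau^\ell_2<\cdots$ be those
$\sigma_i$ for which $\ell\in R^i$. The numbers of terms of these sequences in $(0,t]$
are denoted by $N_t$ and $N_t(\ell)$, and $\sigma_0=\tau_0^\ell=0$. Take copies
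$\tilde X^{\ell,j}$ of $\tilde X$, independent of each other and of the clocks, and set
\[
 X^\ell_0=x_\ell,\qquad
 X^\ell_s=X^\ell_{\tau^\ell_{j-1}}+\tilde X^{\ell,j}_{s-\tau^\ell_{j-1}}
 \quad\text{for }\tau^\ell_{j-1}<s\le\tau^\ell_j .
\]
Fix $t\le T$. For $0\le i\le N_t$, let $Z_i$ be the configuration whose $\ell$-th point
is $(t-\tau,X^\ell_\tau)$, where $\tau$ is the last of the times $\tau^\ell_j$ in
$[0,\sigma_i]$. In particular, $Z_0=((t,x_1),\dots,(t,x_n))$.

\begin{prop}\label{poisson}
Under Assumptions A and B and condition \eqref{bound}, the solution in Proposition
\ref{series} satisfies
\begin{equation}\label{rep}
 M(Z_0)=e^{\lambda t}E\Big[W(Z_{N_t})\prod_{i=1}^{N_t}V_{R^i}(Z_i)
 \prod_{\ell=1}^n\prod_{j=1}^{N_t(\ell)}S(\tau^\ell_j-\tau^\ell_{j-1},\R^d)\Big],
\end{equation}
and the random variable in brackets is integrable.
\end{prop}

\begin{proof}
The $\sigma_i$ form a Poisson process of rate $\lambda$, with independent marks $R^i$
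uniform on $\cP$. Hence, for $\rho_1,\dots,\rho_m\in\cP$ and $t>r_1>\dots>r_m>0$,
\[
 e^{\lambda t}\,P\{N_t=m;\ R^i=\rho_i,\ t-\sigma_i\in dr_i\text{ for }i\le m\}
 =dr_1\cdots dr_m .
\]
Given the clocks, $Z_i$ is obtained from $z=Z_{i-1}$ by a move $(\rho_i,r_i,y)$. If
$\ell\in\rho_i$ and $\sigma_i=\tau^\ell_j$, then
$\tau^\ell_j-\tau^\ell_{j-1}=t_\ell-r_i$, and the step is
$y_\ell=-\tilde X^{\ell,j}_{t_\ell-r_i}$. Different steps use different copies of
$\tilde X$, so they are conditionally independent. By Assumption B, the factor
$S(\tau^\ell_j-\tau^\ell_{j-1},\R^d)$ turns the law of $y_\ell$ into
$S(t_\ell-r_i,dy_\ell)$. These are exactly the sums and integrals in the $m$-th iterate
of \eqref{K}, so the event $\{N_t=m\}$ contributes $K^mW(Z_0)$ to the right-hand side of
\eqref{rep}. Applied to $|V_\rho|$ and $|W|$, this and Proposition \ref{series} give
integrability. We may then restore the signs and sum over $m$.
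\end{proof}

The computation in the introduction is the case of a single point.

\begin{thm}[{\cite[Theorem 3.2]{DMT}}]\label{thmdet}
Let Assumptions A and B hold, and let $V$ and $w$ be bounded Borel functions on
$[0,T]\times\R^d$. Then \eqref{FK} defines the unique bounded solution of \eqref{det}.
\end{thm}

\begin{proof}
Take $n=1$, $\cP=\{\{1\}\}$, $V_{\{1\}}=V$ and $W=w$. Then $M=W+KM$ is \eqref{det},
condition \eqref{bound} holds with a constant $k$, and \eqref{rep} is \eqref{FK}.
\end{proof}

\section{Moments of all orders for a random potential}\label{sec4}

\subsection{The noise and the solution}\label{sec41}

Let $f:\R^d\to[0,\infty)$ be symmetric, locally integrable and continuous away from $0$,
and suppose that it is the Fourier transform of a non-negative tempered measure $\mu$.
If $\mu$ is finite, we take $f$ continuous at $0$ too; otherwise $f(0)$ plays no role.
Let $F$ be the Gaussian martingale measure with covariation and dominating measure
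$f(y-y')\,dy\,dy'\,dr$. Write $\hat\nu(\xi)=\int e^{-i\xi\cdot y}\nu(dy)$, and set
\[
 k(t)=\int_{\R^d}|\hat S(t,\xi)|^2\,\mu(d\xi).
\]

\noindent
{\bf Assumption C.} Each $S(t,\cdot)$ has rapid decrease, $\int_0^Tk(t)\,dt<\infty$, and
\[
 \lim_{\delta\downarrow0}\int_0^Tdt\int_{\R^d}\mu(d\xi)
 \sup_{t<r<t+\delta}|\hat S(r,\xi)-\hat S(t,\xi)|^2=0 .
\]

Let $w$ be a jointly measurable field, deterministic or independent of $F$, whose
moments of each order are bounded on $[0,T]\times\R^d$. Let $(\cF_s)$ be the augmented
filtration generated by $w$ and by the noise up to time $s$. The equation is
\begin{equation}\label{spde}
 u(t,x)=w(t,x)+\int_0^t\int_{\R^d}S(t-r,x-y)\,u(r,y)\,F(dr,dy).
\end{equation}
As in \cite{DMT}, there are two settings.
\begin{itemize}
\item[(I)] The measures $S(t,\cdot)$ have densities, and the integral is that of Walsh
\cite{Walsh}.
\item[(II)] The measures $S(t,\cdot)$ may be singular, $w$ is stationary in $x$, and the
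integral is that of Dalang \cite{D99}. It is the $L^2$-limit, as
$\varepsilon\downarrow0$, of the Walsh integrals with kernels
$S(t,\cdot)*\psi_\varepsilon$. Here
$\psi_\varepsilon=\varepsilon^{-d}\psi(\cdot/\varepsilon)$, and $\psi$ is a smooth
probability density with compact support.
\end{itemize}
Like \cite{DMT}, we take the existence theory from \cite{Walsh} and
\cite[Section 5]{D99}: under Assumptions A and C, equation \eqref{spde} has a unique
predictable solution with
\begin{equation}\label{Lp}
 \sup_{t\le T,\ x\in\R^d}E|u(t,x)|^p<\infty\qquad\text{for all }p\ge1,
\end{equation}
and in setting (II) the field $u(t,\cdot)$ is stationary. The Parseval identity
mentioned in the introduction is needed only in setting (II).

\medskip\noindent
{\bf Assumption D.} In setting (II),
$\iint S(t,dy)\,S(t,dy')\,f(y-y')=k(t)$ for almost all $t\le T$.
\medskip

For a point $z_1=(t_1,x_1)$, let $U_s(z_1)=E[u(z_1)\mid\cF_s]$. This is the right-hand
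side of \eqref{spde} at $z_1$ with the stochastic integral stopped at time $s$. It is a
continuous martingale that starts at $w(z_1)$ and equals $u(z_1)$ from time $t_1$ on.

\begin{lem}\label{bracket}
Let Assumptions A and C hold. Given $z_1,z_2$ and $r<t_1\wedge t_2$, let $\nu_{\ell,r}$
be the image of $S(t_\ell-r,dy)$ under $y\mapsto x_\ell-y$.
\begin{itemize}
\item[(a)] We have
$\iint\nu_{1,r}(dy)\,\nu_{2,r}(dy')\,f(y-y')\le k(t_1-r)+k(t_2-r)$.
\item[(b)] If Assumption D also holds, then for $s\le t_1\wedge t_2$,
\[
 \langle U(z_1),U(z_2)\rangle_s
 =\int_0^sdr\iint\nu_{1,r}(dy)\,\nu_{2,r}(dy')\,f(y-y')\,u(r,y)\,u(r,y').
\]
\end{itemize}
\end{lem}

Part (a) is a form of the Cauchy--Schwarz inequality, and in setting (I) part (b) is the
formula for the mutual variation of two Walsh integrals \cite[Theorem 2.5]{Walsh}.
Section \ref{sec51} proves (a), and (b) in setting (II).

\subsection{A closed equation and the moment formula}

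Let $n\ge2$, and let $\cP$ be the set of pairs $\rho=\{\rho_1,\rho_2\}$ in
$\{1,\dots,n\}$, so that $\lambda=n(n-1)/2$. Put
\[
 V_\rho(z)=f(x_{\rho_1}-x_{\rho_2}),\qquad
 W(z)=E\prod_{\ell=1}^nw(z_\ell),\qquad
 M(z)=E\prod_{\ell=1}^nU_{h(z)}(z_\ell).
\]
Lemma \ref{bracket}(a) is condition \eqref{bound}. The functions $W$ and $M$ are bounded
by \eqref{Lp} and H\"older's inequality. They are Borel because $U_s(z_1)$, as an element
of $L^n$, is continuous in $s$ and measurable in $z_1$.

\begin{lem}\label{closed}
Under Assumptions A, C and D, we have $M=W+KM$.
\end{lem}

\begin{proof}
Fix $z$, and apply It\^o's formula to $\prod_\ell U_s(z_\ell)$ for $0\le s\le h(z)$. By
\eqref{Lp} and the inequalities of Doob and Burkholder, the stochastic integrals have
mean zero. Therefore
\[
 M(z)=W(z)+\sum_{\rho\in\cP}E\int_0^{h(z)}\prod_{\ell\notin\rho}U_r(z_\ell)\;
 d\langle U(z_{\rho_1}),U(z_{\rho_2})\rangle_r .
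\]
By Lemma \ref{bracket}(b), the term indexed by $\rho$ equals
\[
 \int_0^{h(z)}dr\int\prod_{\ell\in\rho}S(t_\ell-r,dy_\ell)\;V_\rho(z')\,
 E\Big[\prod_{\ell\in\rho}u(z'_\ell)\prod_{\ell\notin\rho}U_r(z'_\ell)\Big],
\]
where \eqref{bound} and \eqref{Lp} justify Fubini's theorem. For $\ell\in\rho$, the point
$z'_\ell$ has time $r$, so $u(z'_\ell)=U_r(z'_\ell)$. Since $r=h(z')$, the last
expectation is $M(z')$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.1]{DMT}}]\label{thmmom}
Under Assumptions A--D, for $t\le T$ and $x_1,\dots,x_n\in\R^d$,
\begin{equation}\label{mom}
\begin{split}
 E\prod_{\ell=1}^nu(t,x_\ell)=e^{tn(n-1)/2}\,E\Big[
 &\prod_{i=1}^{N_t}f\big(X^{R^i_1}_{\sigma_i}-X^{R^i_2}_{\sigma_i}\big)
 \prod_{\ell=1}^n\prod_{j=1}^{N_t(\ell)}S(\tau^\ell_j-\tau^\ell_{j-1},\R^d)\\
 &\times\prod_{\ell=1}^n
 w\big(t-\tau^\ell_{N_t(\ell)},X^\ell_{\tau^\ell_{N_t(\ell)}}\big)\Big].
\end{split}
\end{equation}
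If $w$ is random, it is taken independent of the clocks and particles, and the
expectation on the right averages over it as well.
\end{thm}

\begin{proof}
The left-hand side is $M(Z_0)$. By Lemma \ref{closed}, $M$ is the solution in
Proposition \ref{series}, and \eqref{mom} is \eqref{rep}.
\end{proof}

\section{Singular kernels}\label{sec5}

\subsection{Proof of Lemma \ref{bracket}}\label{sec51}

Let $\cE$ be the set of non-negative measures $\nu$ with finite moments of all orders and
with $\hat\nu\in L^2(\mu)$. Write $(\nu,\nu')=\int\hat\nu\,\overline{\hat\nu'}\,d\mu$ and
$\nu^\varepsilon(y)=\int\psi_\varepsilon(a-y)\,\nu(da)$. For $\nu,\nu'\in\cE$ and a
bounded continuous function $g$, set
\[
 \Gamma(g)=\iint g(y,y')\,f(y-y')\,\nu(dy)\,\nu'(dy'),
\]
and let $\Gamma_\varepsilon(g)$ be the same integral for the mollified measures. These
are Schwartz functions, so
\begin{equation}\label{mass}
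 \Gamma_\varepsilon(1)=\int\hat\nu\,\overline{\hat\nu'}\,|\hat\psi_\varepsilon|^2\,d\mu
 \longrightarrow(\nu,\nu').
\end{equation}
As $f\ge0$, this identity and Fatou's lemma show that if $0\le\nu''\le\nu$, then
$\nu''\in\cE$ and $(\nu'',\nu'')\le(\nu,\nu)$. In particular, $\nu$ can have an atom only
if $\mu$ is finite. So in all cases $f$ is continuous at $y-y'$ for
$\nu\otimes\nu'$-almost all $(y,y')$. Writing $\Gamma_\varepsilon(g)$ as the integral of
the mollification of $gf$ against $\nu\otimes\nu'$, we get from Fatou's lemma that
\begin{equation}\label{fatou}
 \Gamma(g)\le\liminf_{\varepsilon\downarrow0}\Gamma_\varepsilon(g)\qquad\text{if }g\ge0 .
\end{equation}
Hence the defect $\Delta(\nu,\nu')=(\nu,\nu')-\Gamma(1)$ is non-negative. Since
$(\nu_{\ell,r},\nu_{\ell,r})=k(t_\ell-r)$, part (a) follows by Cauchy--Schwarz.

We claim that $\Delta(\nu,\nu)=0$ implies $\Delta(\nu,\nu')=0$ for all $\nu'\in\cE$. The
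defect is symmetric and additive in each argument. It is also continuous under increasing
limits within $\cE$ in each argument, because the Fourier transforms then converge
pointwise and are bounded in $L^2(\mu)$, hence converge weakly. It vanishes for measures
with disjoint compact supports, by dominated convergence, and therefore for mutually
singular measures, by inner regularity. If $\nu'\le C\nu$, then
$0\le\Delta(\nu,\nu')\le C\Delta(\nu,\nu)=0$, and increasing limits extend this to
$\nu'\ll\nu$. The claim follows from the Lebesgue decomposition of $\nu'$.

Now work in setting (II) with $\nu=\nu_{1,r}$ and $\nu'=\nu_{2,r}$. Assumption D and the
claim give $\Gamma_\varepsilon(1)\to\Gamma(1)$ for almost all $r$. Applying \eqref{fatou}
to $\|g\|_\infty\pm g$, we get $\Gamma_\varepsilon(g)\to\Gamma(g)$ for every bounded
continuous $g$. For a bounded random variable $\eta$, take
$g_r(y,y')=E[\eta\,u(r,y)\,u(r,y')]$. This function is bounded. It is continuous because,
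by stationarity and the continuity of translations in $L^2$,
\[
 E|u(r,y+a)-u(r,y)|^2=\int_{[0,1]^d}E|u(r,x+a)-u(r,x)|^2\,dx\longrightarrow0
 \qquad(a\to0).
\]
Let $U^\varepsilon$ be the Walsh martingales that approximate $U$ in $L^2$. Their mutual
variations converge in $L^1$, so Walsh's formula gives
\[
 E\big[\eta\,\langle U(z_1),U(z_2)\rangle_s\big]
 =\lim_{\varepsilon\downarrow0}\int_0^s\Gamma_\varepsilon(g_r)\,dr
 =\int_0^s\Gamma(g_r)\,dr .
\]
The last step is dominated convergence, since
$\Gamma_\varepsilon(1)\le k(t_1-r)+k(t_2-r)$ by \eqref{mass}. As $\eta$ is arbitrary,
this proves (b). \qed

\subsection{The role of Assumption D}

This subsection is not used in the proofs of the theorems.

\begin{prop}\label{nec}
In setting (II), let Assumptions A--C hold. If \eqref{mom} is true for $n=2$, $w\equiv1$
and all $t,x_1,x_2$, then Assumption D holds.
\end{prop}

\begin{proof}
Let $g_r(y,y')=E[u(r,y)u(r,y')]$, and let $\nu=\nu'=\nu_r$ be the reflection of
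$S(T-r,\cdot)$. Propositions \ref{series} and \ref{poisson} do not use Assumption D, so
\eqref{mom} implies $g_r\ge1$ and $g_T(0,0)=1+\int_0^T\Gamma(g_r)\,dr$. On the other
hand, the definition of the stochastic integral, \eqref{mass} and \eqref{fatou} give
\[
 g_T(0,0)=1+\lim_{\varepsilon\downarrow0}\int_0^T\Gamma_\varepsilon(g_r)\,dr
 \ge1+\int_0^T\big[(\nu_r,\nu_r)+\Gamma(g_r-1)\big]\,dr .
\]
Thus $\int_0^T\Delta(\nu_r,\nu_r)\,dr\le0$, and the integrand is non-negative.
\end{proof}

\begin{example}
(a) \emph{Bounded covariance.} If $\mu$ is finite, Assumption D follows from Fubini's
theorem.

\smallskip
(b) \emph{The wave equation in $\R^3$, with or without damping.} Here $S(t,\cdot)$ is a
positive multiple of surface measure on a sphere, plus a bounded non-negative density
with compact support. Under $S(t,dy)S(t,dy')$, the difference $y-y'$ has a compactly
supported density $q$, with $q(a)\le C/|a|$ everywhere and $q(a)\ge c/|a|$ near $0$. If
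$k(t)<\infty$, then $\int fq<\infty$ by Lemma \ref{bracket}(a), so $f(a)/|a|$ is locally
integrable. For $\varepsilon\le1$, the mollifications of $q$ are supported in a fixed
ball and bounded by $C'/|a|$, and they converge to $q$ almost everywhere. Dominated
convergence gives $\Gamma_\varepsilon(1)\to\Gamma(1)$. So for these kernels Assumption C
implies Assumption D.

\smallskip
(c) \emph{Assumptions A--C alone are not enough.} Let $d=2$, and let $p_v$ be the
$N(0,v)$ density. Set $f(a,b)=p_{|b|}(a)$ for $b\ne0$, and $f(a,0)=0$. This function is
continuous away from the origin. It is the Fourier transform of
$\mu=(2\pi)^{-1}d\xi_1\,\kappa_{\xi_1}(d\xi_2)$, where $\kappa_{\xi_1}$ is the Cauchy law
of scale $\xi_1^2/2$. For all $t$, let $S(t,da\,db)=p_1(a)\,da\,\delta_0(db)$. Then
Assumptions A--C hold, with $k(t)=1/(2\sqrt\pi)$. But $f$ vanishes on the line that
carries $S(t,\cdot)$, so the double integral in Assumption D is zero. By Proposition
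\ref{nec}, the moment formula fails for this kernel and covariance.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACPPS} Abi Jaber, E., Cuchiero, C., Pelizzari, L., Pulido, S. \&
Svaluto-Ferro, S. Polynomial Volterra processes. arXiv:2403.14251 (2024).

\bibitem{BM} Bakhtin, Y. \& Mueller, C. Solutions of semilinear wave equation via
stochastic cascades. Commun. Stoch. Anal. 4 (2010), no. 3, 425--431.

\bibitem{Balan} Balan, R.M. Stratonovich solution for the wave equation.
arXiv:2105.08802 (2021).

\bibitem{Bi} Bielecki, A. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov
dans la th\'eorie des \'equations diff\'erentielles ordinaires. Bull. Acad. Polon. Sci.
Cl. III 4 (1956), 261--264.

\bibitem{CP} Chan, J.J.Y. \& Privault, N. Probabilistic representation and classical
solutions of wave equations with complex polynomial nonlinearities. arXiv:2606.18919
(2026).

\bibitem{D99} Dalang, R.C. Extending the martingale measure stochastic integral with
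applications to spatially homogeneous s.p.d.e.'s. Electron. J. Probab. 4 (1999), no. 6,
29 pp.

\bibitem{DMT} Dalang, R.C., Mueller, C. \& Tribe, R. A Feynman-Kac-type formula for the
deterministic and stochastic wave equations and other p.d.e.'s. Trans. Amer. Math. Soc.
360 (2008), no. 9, 4681--4703. Numbering as in arXiv:0710.2861.

\bibitem{HLT} Henry-Labord\`ere, P. \& Touzi, N. Branching diffusion representation for
nonlinear Cauchy problems and Monte Carlo approximation. arXiv:1801.08794 (2018).

\bibitem{HHN} Hu, Y., Huang, J. \& Nualart, D. On H\"older continuity of the solution of
stochastic wave equations. arXiv:1308.6607 (2013).

\bibitem{HW} Hu, Y. \& Wang, X. Intermittency properties for a large class of stochastic
PDEs driven by fractional space-time noises. arXiv:2109.03473 (2021).

\bibitem{KX} Khoshnevisan, D. \& Xiao, Y. Harmonic analysis of additive L\'evy
processes. arXiv:0706.4164 (2007).

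\bibitem{Walsh} Walsh, J.B. An introduction to stochastic partial differential
equations. \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984, Lecture Notes
in Math. 1180, Springer, Berlin, 1986, 265--439.

\end{thebibliography}

\end{document}
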